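\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{example}{Example}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\thethm}{\Alph{thm}}

\newcommand{\alf}{{\underline{\alpha}}}
\newcommand{\betf}{{\underline{\beta}}}
\newcommand{\q}{{\bf q}}
\newcommand{\y}{{\bf y}}
\newcommand{\x}{{\bf x}}
\newcommand{\w}{{\bf w}}
\newcommand{\vv}{{\bf v}}
\newcommand{\et}{\pmb{\eta}}
\newcommand{\tht}{\pmb{\theta}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Dir}{\widehat{\bf D}_{n,m}[g; \alf, \betf]}

\title{The zero-one law for weighted uniform inhomogeneous approximations via second moments}
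\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In \cite{N} Neckrasov extended the Kleinbock--Wadleigh zero-one law for uniform inhomogeneous Diophantine approximations to quasimultiplicative weight functions. We give a short self-contained proof of his theorem, in which each half is one second moment estimate on a torus. It uses no Khintchine--Groshev theorem, no geometry of numbers, no ergodic theory and no auxiliary zero-one law. The same argument gives a criterion for weight functions that are not quasimultiplicative.
\end{abstract}

\section{Introduction and main results}

{\it Known statements carry letters (Theorem A), and statements formulated in this paper carry numbers (Theorem 1.1).}

\subsection{The classical setup: systems of affine forms}

Fix $m, n \in \N = \{1, 2, \ldots\}$ and put $d = m+n$. We write $|\cdot|$ for the supremum norm and $\|\cdot\|$ for the distance to the nearest integer point. Let $\Theta$ be a real $n \times m$ matrix, let $\et \in \R^n$, and let $g: [1, \infty) \to (0, \infty)$ be non-increasing. The pair $(\Theta, \et)$ is {\it $g$-Dirichlet} if for every sufficiently large $T$ some $\q \in \Z^m \setminus \{{\bf 0}\}$ satisfies
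$$
\|\Theta \q - \et\|^n \leq g(T), \qquad |\q|^m \leq T.
$$
Kleinbock and Wadleigh \cite[Theorem 1.6]{kwad} found the Lebesgue measure of the set of such pairs.

\begin{thm}\label{KW}
Almost every pair is $g$-Dirichlet if $\sum_{l \geq 1} \frac{1}{l^2 g(l)}$ converges, and almost no pair is $g$-Dirichlet if it diverges.
\end{thm}

Kim and Kim \cite{kimkim} proved a version for Hausdorff measures. For the problem with a fixed matrix, which we do not treat, see \cite{N, KN}.

\subsection{General weight functions: definitions}

Following \cite{N}, a {\it weight function} is an increasing bijection $h$ of $(0, \infty)$ such that $h(1/T) = 1/h(T)$; in particular $h(1) = 1$. Fix tuples of weight functions $\alf = (\alpha_1, \ldots, \alpha_n)$ and $\betf = (\beta_1, \ldots, \beta_m)$. Denote the rows of $\Theta$ by $\Theta_1, \ldots, \Theta_n$ and its columns by $\tht_1, \ldots, \tht_m$. The set $\Dir$ consists of the pairs $(\Theta, \et)$ for which
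\begin{equation}\label{system}
\begin{cases}
\|\Theta_i \q - \eta_i\| \leq \alpha_i(g(T)), & i = 1, \ldots, n, \\
|q_j| \leq \beta_j(T), & j = 1, \ldots, m
\end{cases}
\end{equation}
is solvable in $\q \in \Z^m \setminus \{{\bf 0}\}$ for every sufficiently large real $T$. We put
$$
\alpha = \prod_{i=1}^n \alpha_i, \qquad \beta = \prod_{j=1}^m \beta_j, \qquad V(T) = \beta(T)\, \alpha(g(T)).
$$

A weight function $h$ is {\it quasimultiplicative} if there are a base $M > 1$ and constants $1 < c_1 \leq c_2$ such that $c_1 \leq h(M^{k+1})/h(M^k) \leq c_2$ for all integers $k$ with $|k|$ large.

\subsection{Main result for pairs}

Our aim is a simple proof of the main theorem of \cite{N} (Theorem 1.3 there).

\begin{thm}\label{Neck}
Let $g: [1, \infty) \to (0, \infty)$ be non-increasing, and let all $\alpha_i, \beta_j$ be quasimultiplicative weight functions. Then $\Dir$ has full Lebesgue measure if the series
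\begin{equation}\label{series}
\sum_{l=1}^{\infty} \frac{1}{l\, V(l)} = \sum_{l=1}^{\infty} \frac{1}{l \cdot \prod_{j=1}^m \beta_j(l) \cdot \prod_{i=1}^n \alpha_i(g(l))}
\end{equation}
converges, and measure zero if it diverges.
\end{thm}

The choice $\alpha_i(T) = T^{1/n}$, $\beta_j(T) = T^{1/m}$ gives Theorem \ref{KW}. We will obtain Theorem \ref{Neck} by Cauchy condensation from the following statement.

\begin{theorem}\label{main}
Let $g: [1, \infty) \to (0, \infty)$ be non-increasing, and let $\alpha_i, \beta_j$ be arbitrary weight functions. Suppose that $1 \leq T_1 < T_2 < \ldots$ and, for some constants $1 < c_1 \leq c_2$,
\begin{equation}\label{scales}
c_1 \beta(T_k) \leq \beta(T_{k+1}) \leq c_2 \beta(T_k) \qquad \text{for all } k.
\end{equation}
Then $\Dir$ has full Lebesgue measure if $\sum_k 1/V(T_k)$ converges, and measure zero if it diverges.
\end{theorem}

The sequence $T_k = \beta^{-1}(2^k)$ always satisfies \eqref{scales}, so we also get a criterion with no growth conditions.

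\begin{corollary}\label{arbitrary}
For $g$ as above and arbitrary weight functions, $\Dir$ has full or zero measure according as $\sum_{k \geq 1} 2^{-k} / \alpha\big(g(\beta^{-1}(2^k))\big)$ converges or diverges.
\end{corollary}

\begin{example}
In this generality \eqref{series} is no longer the right series. Take $m = n = 1$, $\alpha(T) = T$, and $\beta(T) = 1 + \log T$, $g(T) = \beta(T)^{-1/2}$ for $T \geq 1$. Then \eqref{series} diverges, but Corollary \ref{arbitrary} gives full measure.
\end{example}

\subsection{Earlier proofs and the origin of the ideas}

The proof of Theorem \ref{KW} in \cite{kwad} rests on exponential mixing on the space of grids. The later arguments pass to the transposed matrix by the transference principle. This was done by Kim and Kim \cite{kimkim} without weights, and by He \cite{He} for power weights and fixed $\et$, under a decay condition on $g$. The Lebesgue measure step of \cite{He} is close to our divergence argument. It uses reduced fractions, the distribution of Euler's function and an overlap estimate to get positive measure, and then quotes a zero-one law.

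The only earlier proof of Theorem \ref{Neck} known to us is the one in \cite{N}. It quotes the weighted Khintchine--Groshev theorem of Kleinbock and Wang \cite{KW23}, which depends on ubiquity for rectangles, and Mahler's theorem on dual lattices. It also needs a quasi-independence estimate in $\et$, a comparison of two series involving $g$ and its inverse, and a reduction to continuous strictly decreasing $g$. We need none of these five ingredients.

In the convergence case we do not transfer at all. The points $\Theta \q - \et$ are pairwise independent modulo one, so Chebyshev's inequality applies directly. This independence is classical \cite[Chapter VII]{cas}, and Athreya \cite{Ath} used Chebyshev's inequality in the same way for random affine lattices.

In the divergence case we keep only the easy half of transference, the identity \eqref{identity} below (see \cite[Chapter V]{cas}; it also underlies \cite{kimkim, He, N}). The homogeneous approximations that it requires are constructed from scratch. For this we borrow an idea of Schmidt \cite{Sch}: a fraction need not be reduced, provided that its common factor is at most $N$. Lemma \ref{overlap} is a variant of his overlap estimate, whose prototype for reduced fractions is in \cite{DS}. What we add is the observation that along the scales \eqref{scales} a constant $N$ suffices, and that the same $N$ controls the loss in the transference step. The total loss of measure is $O(1/N)$, so the proof ends by letting $N \to \infty$.

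\subsection{Structure of the paper}

Section \ref{torus} contains two lemmata about linear forms modulo one. In Section \ref{proofs} we prove Theorem \ref{main} and deduce Theorem \ref{Neck}.

\section{On linear forms modulo one}\label{torus}

Let $\T = \R/\Z$. On any torus, $\PP$ denotes the Lebesgue probability measure and $\EE$ the integral with respect to it. The first lemma is standard.

\begin{lem}\label{indep}
If $\vv_1, \ldots, \vv_r \in \Z^s$ are linearly independent and $\x$ is uniformly distributed in $\T^s$, then $\vv_1 \cdot \x, \ldots, \vv_r \cdot \x$ are independent and uniformly distributed in $\T$.
\end{lem}

\begin{proof}
For every nonzero $(h_1, \ldots, h_r) \in \Z^r$ the vector $\vv = \sum_t h_t \vv_t$ is nonzero, so $\EE\, e^{2 \pi i \vv \cdot \x} = 0$. Thus the joint distribution has the Fourier coefficients of Lebesgue measure on $\T^r$.
\end{proof}

Fix $N \in \N$. For $\y \in \N^n$ and $0 < \delta \leq \frac12$, define
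$$
U(\y, \delta) = \{ \tht \in \T^n: \ \|\y \cdot \tht\| < \delta \}, \qquad
U^*(\y, \delta) = U(\y, \delta) \setminus \bigcup_{r > N, \ r \mid \y} U\Big( \frac{\y}{r}, \frac{\delta}{r} \Big),
$$
where $r \mid \y$ means that the integer $r$ divides every coordinate of $\y$. Lemma \ref{indep} gives $\PP(U(\y, \delta)) = 2\delta$, and therefore
\begin{equation}\label{size}
2\delta\,(1 - \sigma(\y)) \leq \PP(U^*(\y, \delta)) \leq 2\delta, \qquad \text{where} \quad \sigma(\y) = \sum_{r > N, \ r \mid \y} \frac{1}{r}.
\end{equation}

Call $\y, \y' \in \N^n$ {\it related} if $b\y = a\y'$ for some $a, b \in \{1, \ldots, N\}$. Each vector is related to at most $N^2$ vectors, itself included.

\begin{lemma}\label{overlap}
If $\y$ and $\y'$ are not related and $0 < \delta, \delta' \leq \frac12$, then
$$
\PP\big( U^*(\y, \delta) \cap U^*(\y', \delta') \big) \leq 2\delta \cdot 2\delta'.
$$
\end{lemma}

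\begin{proof}
Let $I = U(\y, \delta) \cap U(\y', \delta')$. If $\y$ and $\y'$ are linearly independent, then $\PP(I) = 4\delta\delta'$ by Lemma \ref{indep}. Otherwise $\y = a\w$ and $\y' = b\w$, where $\w \in \N^n$, the numbers $a, b \in \N$ are coprime, and $\max(a, b) > N$. By symmetry we may assume that $\delta/a \leq \delta'/b$.

The point $x = \w \cdot \tht$ is uniformly distributed in $\T$, and $I$ is given by $\|ax\| < \delta$, $\|bx\| < \delta'$. The first inequality says that $x = p/a + t$ with $p \in \{1, \ldots, a\}$ and $|t| < \delta/a$. For fixed $t$ the $a$ points $bx = bp/a + bt$ are equally spaced in $\T$, so at most $2\delta' a + 1$ of them satisfy the second inequality. Integrating over $t$, we get
$$
\PP(I) \leq \frac{2\delta}{a}\,(2\delta' a + 1) = 4\delta\delta' + \frac{2\delta}{a}.
$$
The last term is exactly the measure of $U(\w, \delta/a) = U(\w, \delta/a) \cap U(\w, \delta'/b)$, which is a subset of $I$. This subset is disjoint from $U^*(\y, \delta)$ if $a > N$, and from $U^*(\y', \delta')$ if $b > N$. Removing it from $I$ proves the lemma.
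\end{proof}

\section{Proofs}\label{proofs}

The system \eqref{system} depends only on the entries of $\Theta$ and $\et$ modulo one. We therefore take $(\Theta, \et)$ uniformly distributed in $\T^{nm} \times \T^n$. Note that \eqref{scales} implies $T_k \to \infty$, and that $\beta_j(T_k) \geq 1$ for all $j, k$.

\subsection{Proof of Theorem \ref{main}: the convergence case}

Let $Q_k$ be the set of nonzero $\q \in \Z^m$ with $|q_j| \leq \beta_j(T_k)$ for all $j$. Then $\# Q_k \geq \prod_j 2\lfloor \beta_j(T_k) \rfloor \geq \beta(T_k)$. Let $X_k$ be the number of $\q \in Q_k$ such that
\begin{equation}\label{hit}
\|\Theta_i \q - \eta_i\| \leq \alpha_i(g(T_{k+1})), \qquad i = 1, \ldots, n.
\end{equation}
By monotonicity, any such $\q$ solves \eqref{system} for all $T \in [T_k, T_{k+1}]$. Since $g$ is bounded, there is a constant $c > 0$, independent of $k$, with
$$
\EE X_k = \# Q_k \prod_{i=1}^n \min\big\{ 1, 2\alpha_i(g(T_{k+1})) \big\} \geq c\, \beta(T_k)\, \alpha(g(T_{k+1})) \geq \frac{c}{c_2} V(T_{k+1}).
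$$

For $\q \neq \q'$ the vectors $(\q, -1)$ and $(\q', -1)$ are linearly independent. Applying Lemma \ref{indep} to each of the independent rows $(\Theta_i, \eta_i)$, we see that the events \eqref{hit} are pairwise independent. Hence $\operatorname{Var} X_k \leq \EE X_k$, and Chebyshev's inequality gives
$$
\PP(X_k = 0) \leq \frac{1}{\EE X_k} \leq \frac{c_2}{c\, V(T_{k+1})}.
$$
If $\sum_k 1/V(T_k)$ converges, then by the Borel--Cantelli lemma almost every pair has $X_k > 0$ for all large $k$, and so belongs to $\Dir$. \qed

\subsection{Proof of Theorem \ref{main}: the divergence case}

Suppose that $\sum_k 1/V(T_k) = \infty$. Since $\sum_k 1/\beta(T_k) < \infty$, this forces $g(T) \to 0$. Let $D_K$ be the closed set of pairs for which \eqref{system} has a nonzero integer solution at every $T = T_k$ with $k \geq K$. The sets $D_K$ cover $\Dir$, so it suffices to fix $K$ and show that $\PP(D_K) = 0$.

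Fix an integer $N > m$, and let the sets $U^*$ be defined with this $N$. Put
$$
Y_k = \Big\{ \y \in \N^n: \ y_i \leq \frac{1}{N \alpha_i(g(T_k))} \ \text{for all } i \Big\}, \quad
\delta_{k,j} = \frac{1}{N \beta_j(T_k)}, \quad
\mu_k = \prod_{j=1}^m 2\delta_{k,j}.
$$
For $\y \in Y_k$ consider the product set
$$
\Omega_{k, \y} = \{ \Theta \in \T^{nm}: \ \tht_j \in U^*(\y, \delta_{k,j}) \ \text{for } j = 1, \ldots, m \},
$$
and for $L \geq K$ let
$$
Z = \sum_{k=K}^{L} \sum_{\y \in Y_k} {\bf 1}_{\Omega_{k, \y}}, \qquad W = \sum_{k=K}^{L} \mu_k \, \# Y_k.
$$
We have $\mu_k = (2/N)^m / \beta(T_k)$. Since $g(T_k) \to 0$, we also have $\# Y_k \geq (2N)^{-n} / \alpha(g(T_k))$ for large $k$. Hence $W \to \infty$ as $L \to \infty$.

\vskip+0.3cm

{\bf Step 1: The first moment.} By \eqref{size} and Bernoulli's inequality,
$$
\mu_k (1 - m\sigma(\y)) \leq \PP(\Omega_{k, \y}) \leq \mu_k
$$
(the lower bound is trivial if $\sigma(\y) > 1$). An integer $r$ divides the first coordinate of at most $\# Y_k / r$ vectors of $Y_k$, so $\sum_{\y \in Y_k} \sigma(\y) \leq \# Y_k \sum_{r > N} r^{-2} \leq \# Y_k / N$. Therefore
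$$
\EE Z \geq \Big( 1 - \frac{m}{N} \Big) W.
$$

{\bf Step 2: The second moment.} Expand $\EE Z^2$ as the sum of the terms $\PP(\Omega_{k, \y} \cap \Omega_{k', \y'})$. If $\y$ and $\y'$ are not related, Lemma \ref{overlap} applied to each column bounds the term by $\mu_k \mu_{k'}$. These terms contribute at most $W^2$. If $\y$ and $\y'$ are related and $k' \geq k$, the term is at most $\mu_{k'} \leq c_1^{k - k'} \mu_k$ by \eqref{scales}, and for given $k, \y, k'$ there are at most $N^2$ choices of $\y'$. The case $k' \leq k$ is symmetric. Summing the geometric series, we get
$$
\EE Z^2 \leq W^2 + \frac{2 c_1 N^2}{c_1 - 1}\, W.
$$

Let $\Omega$ be the union of all $\Omega_{k, \y}$ with $k \geq K$ and $\y \in Y_k$. The Cauchy--Schwarz inequality gives $\PP(\Omega) \geq \PP(Z > 0) \geq (\EE Z)^2 / \EE Z^2$ for large $L$. Letting $L \to \infty$, we obtain
\begin{equation}\label{most}
\PP(\Omega) \geq \Big( 1 - \frac{m}{N} \Big)^2 \geq 1 - \frac{2m}{N}.
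\end{equation}

{\bf Step 3: Transference.} Fix $\Theta \in \Omega$, and choose $k \geq K$ and $\y \in Y_k$ with $\Theta \in \Omega_{k, \y}$. If $(\Theta, \et) \in D_K$, then \eqref{system} has a solution $\q$ at $T = T_k$. In the identity
\begin{equation}\label{identity}
\y \cdot \et = \sum_{j=1}^m q_j\, (\y \cdot \tht_j) - \sum_{i=1}^n y_i\, (\Theta_i \q - \eta_i)
\end{equation}
each of the $d$ terms on the right is within $1/N$ of an integer, by the definitions of $\delta_{k,j}$ and $Y_k$. Thus $\|\y \cdot \et\| \leq d/N$. The vector $\y$ does not depend on $\et$, so by Lemma \ref{indep} the section of $D_K$ over $\Theta$ has measure at most $2d/N$. Now Fubini's theorem and \eqref{most} give
$$
\PP(D_K) \leq \frac{2m}{N} + \frac{2d}{N}.
$$
Since $D_K$ does not depend on $N$, it follows that $\PP(D_K) = 0$. \qed

\subsection{Proof of Theorem \ref{Neck}}

Let $M_j$ be a base for which $\beta_j$ is quasimultiplicative, and take an integer $M \geq \max_j M_j^2$. For each $j$, the interval $[M^k, M^{k+1}]$ contains an interval $[M_j^s, M_j^{s+1}]$ with $s \in \Z$, and it is covered by a bounded number of such intervals. Hence, after finitely many terms are dropped, the sequence $T_k = M^k$ satisfies \eqref{scales} with some $1 < c_1 \leq c_2$.

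For large $k$ and $T_k \leq l < T_{k+1}$, monotonicity gives
$$
\frac{V(T_{k+1})}{c_2} \leq \beta(T_k)\, \alpha(g(T_{k+1})) \leq V(l) \leq \beta(T_{k+1})\, \alpha(g(T_k)) \leq c_2 V(T_k).
$$
The sum of $1/l$ over these $l$ lies between $1/2$ and $M$, so
$$
\frac{1}{2 c_2 V(T_k)} \leq \sum_{T_k \leq l < T_{k+1}} \frac{1}{l\, V(l)} \leq \frac{c_2 M}{V(T_{k+1})}.
$$
Thus \eqref{series} converges if and only if $\sum_k 1/V(T_k)$ does, and Theorem \ref{main} completes the proof. \qed

\end{document}
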